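\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setenumerate{label=(\roman*),itemsep=2pt,topsep=3pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\vartheta}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1 (#2).}}

\title{Efficient non-parametric estimation for the\\ stochastic wave equation}
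\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wave speed of a stochastic wave equation with space-time white noise is estimated at a point from one local measurement of resolution $\delta$. We prove that the augmented maximum likelihood estimator is asymptotically normal at rate $\delta$ on every open domain, for every measurable, uniformly elliptic wave speed that is differentiable at this point, and we determine its bias. For smooth centred kernels we then show that it is asymptotically minimax, including the constant. This holds for H\"older smoothness $1<\beta<2$ on every domain and time horizon. It holds for all $\beta>1$ in dimension one, before waves reach the boundary, or if the size of the domain is unknown. For a constant wave speed on a known interval, in contrast, echoes permit the faster rate $\delta^{3/2}$.
\end{abstract}

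\section{Introduction}
\subsection{Motivation}
Let $\Lambda\subset\R^d$ be open and let $A_\vt=\dv(\vt\nabla\,\cdot\,)$ carry Dirichlet boundary conditions. Space-time white noise $\dot W$ excites a field $u$ through
\begin{equation}\label{eq:spde}
\partial_{tt}^2u(t)=A_\vt u(t)+\dot W(t),\qquad t\in[0,T].
\end{equation}
The function $\vt$, which is customarily called the wave speed, is unknown. A sensor at $0\in\Lambda$ with point spread function $K_\delta=\delta^{-d/2}K(\delta^{-1}\cdot)$ records
\begin{equation}\label{eq:obs}
u_\delta(t)=\langle u(t),K_\delta\rangle,\qquad u^\Delta_\delta(t)=\langle u(t),\Delta K_\delta\rangle,\qquad t\in[0,T].
\end{equation}
We ask how well $\vt(0)$ can be recovered when $T$ is fixed and $\delta\to0$.

Such local measurements, and the augmented maximum likelihood estimator (MLE) built from them, are due to Altmeyer and Rei\ss\ \cite{AR}, who treated the stochastic heat equation. The closest work to ours is that of Ziebell \cite{Z}, who carried the method over to \eqref{eq:spde}. His main result \cite[Theorem 5.6]{Z} is a central limit theorem at rate $\delta$. It assumes a bounded convex $C^2$-domain, $\vt\in C^{1+\alpha}(\overline\Lambda)$, $K\in H^2$ and initial values in $H^2\times H^1$. For $d=1$ it also assumes $\alpha>1/2$ and $\int K=0$. Tiepner and Ziebell \cite{TZ} extended the approach to damped equations with constant coefficients and several sensors. A constant wave speed has also been estimated from Fourier modes \cite{LL} and from discrete observations \cite{TTZ}.

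For parabolic equations, lower bounds on the rate are known, see \cite{AR,ATW,ST}, and \cite{PR} for noisy observations. Efficiency in a two-dimensional partially observed Ornstein--Uhlenbeck system is studied in \cite{GG}. For local measurements of the wave equation we know of no lower bound. The hyperbolic problem has a feature that the parabolic one lacks. Waves return to the sensor, and their travel times carry information on $\vt$, as is exploited in passive imaging \cite{GP}. It is therefore not clear that the rate $\delta$ is optimal, and we shall see that in the parametric model it need not be.

\subsection{An overview of the main results}
With $v_\delta=\dot u_\delta$, the augmented MLE and the variance found in \cite{Z} are
\begin{equation}\label{eq:mle}
\hat\vt_\delta=\frac{\int_0^Tu_\delta^\Delta(t)\dd v_\delta(t)}{\int_0^Tu_\delta^\Delta(t)^2\dd t},\qquad
\sigma^2=\sigma^2_\vt=\frac{4\vt(0)\|K\|^2}{T^2\|\nabla K\|^2}.
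\end{equation}
Our first result, Theorem~\ref{thm:clt}, is a stochastic expansion of $\hat\vt_\delta$ at every Lebesgue point of a measurable wave speed. It allows any open domain, any compactly supported $K\in H^1$ and any initial values of finite energy. It is uniform in the parameters and includes convergence of all moments. If $\vt$ is differentiable at $0$, it yields
\begin{equation}\label{eq:clt}
\delta^{-1}\big(\hat\vt_\delta-\vt(0)\big)\xrightarrow{d}\mathcal N\big(\nabla\vt(0)\cdot m_K,\ \sigma^2\big),\qquad
m_K=\frac{\int x|\nabla K(x)|^2\dd x}{\|\nabla K\|^2}.
\end{equation}
The mean corrects the one stated in \cite{Z}, see Remark~\ref{rem:bias}. A translation of $K$ always achieves $m_K=0$.

Our second result, Theorem~\ref{thm:minimax}, is that neither the rate nor the variance in \eqref{eq:clt} can be improved. For a smooth kernel with $m_K=0$ and a H\"older class $\Theta_\beta$ it gives, in particular,
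\begin{equation}\label{eq:mse}
\inf_{\tilde\vt}\ \sup_{\vt\in\Theta_\beta}\ \sigma_\vt^{-2}\,\E_\vt\big[(\tilde\vt-\vt(0))^2\big]=\delta^2(1+o(1)),
\end{equation}
where the infimum runs over all estimators based on \eqref{eq:obs}, and $\hat\vt_\delta$ attains the bound. For $1<\beta<2$, that is, for the classes $C^{1+\alpha}$ with $0<\alpha<1$, this holds for all $d$, $\Lambda$ and $T$. It holds for every $\beta>1$ if $d=1$, if waves do not reach the boundary, or if $\Lambda$ is known only up to a dilation. We do not settle the remaining case, in which $d\ge2$, $\beta\ge2$, the domain is known and the horizon is long.

Our third result, Theorem~\ref{thm:echo}, shows that the lower bound cannot extend to the parametric model. On a known interval and after one round trip of the waves, a constant $\vt$ can be estimated from the same data at rate $\delta^{3/2}$. For the heat equation, by contrast, $\delta$ is optimal even for a constant diffusivity \cite{AR}.

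The lower bound rests on two observations. First, dilating the medium together with its domain changes $\vt(0)$ but preserves all travel times, and it is equivalent to dilating the kernel. Second, at almost every frequency, a force orthogonal to $K$ can be cancelled, up to an arbitrarily small error, by a wave that the sensor does not see. These facts give local asymptotic normality (Theorem~\ref{thm:lan}). A multiplier estimate then allows us to keep the domain fixed.

Sections~\ref{sec:model} to~\ref{sec:energy} introduce the model and study its energy under rescaling. Section~\ref{sec:est} contains the upper bound and Section~\ref{sec:opt} the lower bound. The longer proofs are in the appendix.

\section{The model}\label{sec:model}
\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm over the domain of the functions concerned, and we extend functions by zero. Operator and Hilbert--Schmidt norms are $\|\cdot\|_\op$ and $\|\cdot\|_\HS$, and $B_r$ is the open ball of radius $r$ around $0$. Limits refer to $\delta\to0$, which is always taken small. Constants implied by $\lesssim$ do not depend on $\delta$. We abbreviate $\vt_0=\vt(0)$.

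\subsection{The SPDE model}
Fix positive constants $T$, $r_0$, $\mathcal E$ and $\vt_-<\vt_+$. The following assumptions are in force throughout.

\begin{assumption}[Regularity]\label{ass:reg}
The set $\Lambda$ is open and contains $B_{r_0}$. The function $\vt:\R^d\to[\vt_-,\vt_+]$ is measurable, and $\int_{B_R}|\vt(\delta x)-\vt_0|\dd x\to0$ for every $R>0$.
\end{assumption}
\begin{assumption}[Initial]
The initial values $u_0\in H_0^1(\Lambda)$ and $v_0\in L^2(\Lambda)$ are deterministic, and $\|\nabla u_0\|^2+\|v_0\|^2\le\mathcal E$.
\end{assumption}
\begin{assumption}[Kernel]
The kernel $K\in H^1(\R^d)\setminus\{0\}$ has compact support.
\end{assumption}

Up to the end of Section~\ref{sec:est}, the quadruple $(\Lambda,\vt,u_0,v_0)$ may depend on $\delta$, which is how we obtain uniform statements. For a fixed $\vt$, the limit in Assumption~\ref{ass:reg} says that $0$ is a Lebesgue point.

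\subsection{Operator cosine and sine functions}
Let $A=A_\vt$ be the self-adjoint operator of the form $-\int\vt|\nabla z|^2$ on $H^1_0(\Lambda)$. The operator $\Omega=(-A)^{1/2}$ has domain $H_0^1(\Lambda)$ and is injective, so its range is dense. For a vector field $G\in L^2(\R^d)^d$ we define $\Omega^{-1}\dv G\in L^2(\Lambda)$ by
\[
\langle\Omega^{-1}\dv G,\Omega z\rangle=-\langle G,\nabla z\rangle,\qquad z\in H_0^1(\Lambda).
\]
Then
\begin{equation}\label{eq:div}
\|\Omega^{-1}\dv G\|\le\vt_-^{-1/2}\|G\|,\qquad \Omega^{-1}\dv(\vt\nabla z)=-\Omega z.
\end{equation}
The sine function $S(t)=\sin(t\Omega)\Omega^{-1}$ thus acts on $f\in L^2(\Lambda)$ and on $f=\dv G$. In the second case $\|S(t)f\|\lesssim\|G\|$ uniformly in $t$. As in \cite{Z}, the solution of \eqref{eq:spde} is the Gaussian process
\begin{equation}\label{eq:sol}
\langle u(t),f\rangle=\langle\cos(t\Omega)u_0+S(t)v_0,f\rangle+\int_0^t\langle S(t-s)f,\mathrm dW(s)\rangle,
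\end{equation}
with a cylindrical Wiener process $W$ on $L^2(\Lambda)$. For $z\in H_0^1(\Lambda)$ we have $\cos(t\Omega)z=z+\int_0^tS(s)\dv(\vt\nabla z)\dd s$. By the stochastic Fubini theorem, $\langle u(\cdot),z\rangle$ is therefore differentiable, and its derivative $\langle v(\cdot),z\rangle$ satisfies
\begin{equation}\label{eq:dyn}
\mathrm d\langle v(t),z\rangle=\langle u(t),\dv(\vt\nabla z)\rangle\dd t+\langle z,\mathrm dW(t)\rangle.
\end{equation}
In particular, \eqref{eq:obs} and \eqref{eq:mle} make sense for $K\in H^1$.

\section{Scaling limits}
Put $L=T/\delta$, $\Lambda_\delta=\delta^{-1}\Lambda$ and
\[
U(t,f)=\delta^{-3/2}\langle u(\delta t),\delta^{-d/2}f(\delta^{-1}\cdot)\rangle,\qquad t\in[0,L].
\]
A change of variables shows that $U$ is again of the form \eqref{eq:sol}. Its domain is $\Lambda_\delta$, its wave speed is $\vt(\delta\cdot)$ and its initial energy is $O(L)$. \emph{From now on $A$, $\Omega$, $S$ and $W$ refer to this rescaled equation.} The observations \eqref{eq:obs} are equivalent to
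\[
X=U(\cdot,K),\qquad Y=U(\cdot,\Delta K),
\]
and the estimator becomes
\[
\hat\vt_\delta=I_\delta^{-1}\int_0^LY\dd\dot X,\qquad I_\delta=\int_0^LY^2\dd t.
\]

Let $\mu_f$ be the spectral measure of $\Omega$ at $f\in L^2(\Lambda_\delta)$. We call a family of finite measures on $[0,\infty)$ \emph{asymptotically diffuse} if it converges weakly to an absolutely continuous measure. Since limits can be checked along subsequences, we may and do assume that $\vt_0$ converges to some $\vt_*$.

\begin{lemma}[Scaling limit of spectral measures]\label{lem:spec}
\begin{enumerate}
\item[]
\item If $f_\delta$ converges in $H^1(\R^d)$ and is supported in a fixed ball, then $\mu_{f_\delta}$ and $\lambda^2\mu_{f_\delta}(\mathrm d\lambda)$ are asymptotically diffuse.
\item If $G_\delta$ converges in $L^2(\R^d)^d$ and $g_\delta=\Omega^{-1}\dv G_\delta$, then $\mu_{g_\delta}$ is asymptotically diffuse.
\end{enumerate}
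\end{lemma}
The proof is given in Appendix~\ref{app:spec}.

\section{Asymptotic energetic behaviour}\label{sec:energy}
Relating $I_\delta$ to the equipartition of energy \cite{Go} is an idea of \cite{Z}. There it is derived from the weak convergence $e^{i\delta^{-1}t\Omega}\to0$ at fixed times $t$ \cite[Proposition 4.5]{Z}. That convergence does not hold in general. For a constant wave speed on a bounded interval, $e^{i\delta^{-1}t\Omega}$ is the identity whenever $t$ is a multiple of the round-trip time. We use a time average instead, in the manner of Wiener's lemma \cite{RS}. Throughout, let
\[
g=\Omega^{-1}\Delta K.
\]

\begin{proposition}[Averaged Riemann--Lebesgue property]\label{prop:RL}
We have
\[
\sup_{\|f\|\le1}\int_0^{2L}|\langle e^{it\Omega}g,f\rangle|^2\dd t=o(L).
\]
\end{proposition}
\begin{proof}
The supremum is the norm of the operator on $L^2(0,2L)$ with integral kernel $\int e^{i(t-t')\lambda}\mu_g(\mathrm d\lambda)$. The squared Hilbert--Schmidt norm of this operator is at most
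\[
4L^2\iint\min\big(1,(L|\lambda-\lambda'|)^{-2}\big)\,\mu_g(\mathrm d\lambda)\mu_g(\mathrm d\lambda').
\]
By Lemma~\ref{lem:spec}, $\mu_g\otimes\mu_g$ converges weakly to a measure that does not charge the diagonal. So the double integral tends to zero.
\end{proof}

Let $\mathcal H=L^2((0,L)\times\Lambda_\delta)$ and let $\xi=\dot W$ be the white noise on $\mathcal H$. Then $Y=y+\mathcal Y\xi$, where $y=\E Y$ and
\[
\mathcal Yf(t)=\int_0^t\langle\sin((t-s)\Omega)g,f(s)\rangle\dd s.
\]
The mean has the form $y(t)=\langle\cos(t\Omega)g,a\rangle+\langle\sin(t\Omega)g,b\rangle$ with $\|a\|^2+\|b\|^2\lesssim L$. Proposition~\ref{prop:RL} and Minkowski's inequality give
\begin{equation}\label{eq:Ysmall}
\|y\|=o(L),\qquad\|\mathcal Y\|_\op=o(L).
\end{equation}

\begin{proposition}[Equipartition of energy]\label{prop:equi}
Let $G'$ be a vector field, possibly depending on $\delta$, with $\|G'\|\lesssim1$. Put $g'=\Omega^{-1}\dv G'$ and $Y'=U(\cdot,\dv G')$. Then, for every $p<\infty$,
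\[
L^{-2}\int_0^LYY'\dd t-\tfrac14\langle g,g'\rangle\to0\quad\text{in }L^p(\PP).
\]
\end{proposition}
\begin{proof}
Write $Y'=y'+\mathcal Y'\xi$ as above. Since $\|g'\|\lesssim1$, we have $\|y'\|+\|\mathcal Y'\|_\HS\lesssim L$. By \eqref{eq:Ysmall}, the terms $\langle y,y'\rangle$, $\langle y,\mathcal Y'\xi\rangle$ and $\langle\mathcal Y\xi,y'\rangle$ are $o(L^2)$ in $L^2(\PP)$. The variance of $\langle\mathcal Y\xi,\mathcal Y'\xi\rangle$ is at most $2\|\mathcal Y\|_\op^2\|\mathcal Y'\|_\HS^2=o(L^4)$. Its expectation is
\[
\int_0^L(L-t)\langle\sin^2(t\Omega)g,g'\rangle\dd t=\frac{L^2}4\langle g,g'\rangle-\frac12\int_0^L(L-t)\langle\cos(2t\Omega)g,g'\rangle\dd t.
\]
The last integral is $o(L^2)$ by Proposition~\ref{prop:RL} and the Cauchy--Schwarz inequality. This proves the case $p=2$. Gaussian hypercontractivity gives all other $p$.
\end{proof}

\section{Estimating the wave speed}\label{sec:est}
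The estimator turns out to target a weighted local average of $\vt$. We define this average, and the local oscillation of $\vt$, by
\[
\bar\vt_\delta=\frac{\int\vt(\delta x)|\nabla K(x)|^2\dd x}{\|\nabla K\|^2},\qquad\rho_\delta=\|(\vt(\delta\cdot)-\vt_0)\nabla K\|.
\]
Assumption~\ref{ass:reg} implies $|\bar\vt_\delta-\vt_0|\lesssim\rho_\delta\to0$.

\begin{theorem}[Expansion of the augmented MLE]\label{thm:clt}
We have
\[
\hat\vt_\delta=\bar\vt_\delta+\delta\sigma Z_\delta+\rho_\delta r_\delta,
\]
where $Z_\delta\to\mathcal N(0,1)$ in distribution and with all moments, and $r_\delta\to0$ in $L^p(\PP)$ for every $p<\infty$.
\end{theorem}
\begin{proof}
Put $G'=(\vt(\delta\cdot)-\vt_0)\nabla K$ and define $g'$ and $Y'$ as in Proposition~\ref{prop:equi}. By \eqref{eq:dyn},
\begin{equation}\label{eq:err}
\hat\vt_\delta-\vt_0=\frac{M_\delta}{I_\delta}+\frac1{I_\delta}\int_0^LYY'\dd t,\qquad M_\delta=\int_0^LY(t)\langle K,\mathrm dW(t)\rangle.
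\end{equation}

\step1{Fisher information} By \eqref{eq:div}, $\vt_0g+g'=-\Omega K$ and $\|g'\|\lesssim\rho_\delta$. Hence
\begin{equation}\label{eq:gg}
\vt_0\|g\|^2\to\|\nabla K\|^2,\qquad\vt_0\langle g,g'\rangle=(\bar\vt_\delta-\vt_0)\|\nabla K\|^2+O(\rho_\delta^2).
\end{equation}
Proposition~\ref{prop:equi}, applied to the field $\nabla K$, gives
\begin{equation}\label{eq:fisher}
\delta^2\sigma^2I_\delta/\|K\|^2\to1\quad\text{in every }L^p(\PP).
\end{equation}
Let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $\mathcal Y\mathcal Y^*$ and $\tau$ their sum. By \eqref{eq:Ysmall} and \eqref{eq:fisher}, $\tau\asymp L^2$ and $\nu_1=o(\tau)$. For each $n$ we eventually have $\nu_1\le\tau/(2n)$. Concavity of the logarithm then gives
\[
\E e^{-sI_\delta}\le\prod_j(1+2s\nu_j)^{-1/2}\le(1+s\tau/n)^{-n},\qquad s>0.
\]
Thus every moment of $L^2/I_\delta$ stays bounded.

\step2{Martingale part} Set $Z_\delta=M_\delta/(\delta\sigma I_\delta)$. The quadratic variation of $M_\delta$ is $\|K\|^2I_\delta$. By \eqref{eq:fisher} and the martingale central limit theorem,
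\begin{equation}\label{eq:Z}
Z_\delta=\delta\sigma M_\delta/\|K\|^2+o_\PP(1)\xrightarrow{d}\mathcal N(0,1).
\end{equation}
The Burkholder--Davis--Gundy inequality and Step 1 bound all moments of $Z_\delta$, so the moments converge.

\step3{Bias} If $\rho_\delta=0$, then $Y'=0$. Otherwise apply Proposition~\ref{prop:equi} to $G'/\rho_\delta$. By \eqref{eq:gg} and Step 1, the last term in \eqref{eq:err} equals $\bar\vt_\delta-\vt_0+\rho_\delta r_\delta$ with $r_\delta\to0$ in every $L^p(\PP)$.
\end{proof}

\begin{corollary}[Asymptotic normality]
Let $\vt$ be fixed. The augmented MLE is consistent whenever $0$ is a Lebesgue point of $\vt$. If $\vt$ is differentiable at $0$, then \eqref{eq:clt} holds, together with convergence of all moments.
\end{corollary}
\begin{proof}
Consistency follows from $\rho_\delta\to0$. Differentiability gives $\rho_\delta\lesssim\delta$ and $\delta^{-1}(\bar\vt_\delta-\vt_0)\to\nabla\vt(0)\cdot m_K$.
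\end{proof}

\begin{remark}[The asymptotic bias]\label{rem:bias}
With $\beta^{(0)}=\dv((\nabla\vt(0)\cdot x)\nabla K)$, the mean in \eqref{eq:clt} equals $-\langle K,\beta^{(0)}\rangle/\|\nabla K\|^2$. The April 2024 version of \cite{Z} states $\langle\nabla K,\nabla\beta^{(0)}\rangle/\|\nabla K\|^2$. Both vanish for even or odd kernels, but in general they differ, and scaling decides between them. Replacing $(K,\delta)$ by $(K(\cdot/b),\delta/b)$ does not change the estimator, so the mean must be multiplied by $b$. Our expression has this property, whereas the other is divided by $b$.
\end{remark}

\section{Optimality}\label{sec:opt}
The least favourable perturbation of the model is a dilation. Fix $\Lambda$ and $\vt$, and for $h\in\R$ put
\[
c=(1+h\delta/\vt_0)^{1/2}.
\]
Let $\PP_\delta^h$ be the law of \eqref{eq:obs} for the domain $c\Lambda$, the wave speed $c^2\vt(\cdot/c)$ and zero initial values. This wave speed takes the value $\vt_0+h\delta$ at the origin.

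\begin{theorem}[Local asymptotic normality]\label{thm:lan}
Let $\vt$ be Lipschitz on $B_{r_0}$ and let $K\in H^4(\R^d)$. For every $h\in\R$, under $\PP^0_\delta$,
\[
\log\frac{\mathrm d\PP_\delta^h}{\mathrm d\PP_\delta^0}=\frac h{\sigma^2}\,\frac{\hat\vt_\delta-\bar\vt_\delta}{\delta}-\frac{h^2}{2\sigma^2}+o_\PP(1).
\]
\end{theorem}
The proof is given in Appendix~\ref{app:lan}. The next result, proved in Appendix~\ref{app:known}, reproduces the same experiment without moving the boundary. Fix $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$.

\begin{proposition}[Perturbations on a fixed domain]\label{prop:known}
Grant the assumptions of Theorem~\ref{thm:lan}, fix $h\in\R$ and consider one of the following cases.
\begin{enumerate}
\item $K\in C_c^\infty(\R^d)$, $\vt$ is constant on $B_{r_0}$, and $\vt_h=\vt+h\delta\psi(\delta^{\gamma-1}\cdot)$ with $\frac13<\gamma<\frac12$.
\item $d=1$ and $\vt_h=(\Phi'^2\vt)\circ\Phi^{-1}$, where $\Phi(x)=x+(c-1)x\psi(4x/r_0)$.
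\item $T\sqrt{\sup\vt}<\operatorname{dist}(0,\partial\Lambda)$ and $\vt_h=c^2\vt(\cdot/c)$.
\end{enumerate}
Then $\vt_h(0)=\vt_0+h\delta$. The law of \eqref{eq:obs} for the domain $\Lambda$, the wave speed $\vt_h$ and zero initial values is at total variation distance $o(1)$ from $\PP_\delta^h$.
\end{proposition}

For $\beta>1$ and $C_0>0$ let
\[
\Theta_\beta=\big\{\vt:\R^d\to[\vt_-,\vt_+]\ :\ \|\nabla\vt\|_{C^{\beta-1}(\R^d)}\le C_0\big\}.
\]
Let $\ell:\R\to[0,\infty)$ be continuous, even, non-decreasing on $[0,\infty)$ and of at most polynomial growth. The maximal risk of an estimator $\tilde\vt$ is
\[
\mathfrak r_\delta(\tilde\vt)=\sup\E\Big[\ell\Big(\frac{\tilde\vt-\vt(0)}{\delta\sigma_\vt}\Big)\Big],
\]
where the supremum runs over $\vt\in\Theta_\beta$ and all admissible initial values.

\begin{theorem}[Exact minimax risk]\label{thm:minimax}
Let $K\in C_c^\infty(\R^d)$ with $m_K=0$, and suppose that one of the following holds:
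\begin{enumerate}
\item $\beta<2$;
\item $d=1$;
\item $T\sqrt{\vt_-}<\operatorname{dist}(0,\partial\Lambda)$;
\item the size of the domain is unknown, in the sense that the supremum in $\mathfrak r_\delta$ also runs over the domains $b\Lambda$ with $b\in[\frac12,2]$.
\end{enumerate}
Then, with $Z\sim\mathcal N(0,1)$ and the infimum taken over all estimators based on \eqref{eq:obs},
\[
\lim_{\delta\to0}\ \inf_{\tilde\vt}\mathfrak r_\delta(\tilde\vt)=\lim_{\delta\to0}\mathfrak r_\delta(\hat\vt_\delta)=\E\,\ell(Z).
\]
\end{theorem}
\begin{proof}
Along any sequence of admissible parameters we have $\rho_\delta\lesssim\delta$ and, as $m_K=0$, also $|\bar\vt_\delta-\vt_0|\lesssim\delta^{\beta\wedge2}$. Theorem~\ref{thm:clt} therefore gives $\mathfrak r_\delta(\hat\vt_\delta)\to\E\,\ell(Z)$.

For the lower bound take a constant wave speed $\vt_0\in(\vt_-,\vt_+)$. In case (iii) choose it so that $T\sqrt{\vt_0}<\operatorname{dist}(0,\partial\Lambda)$. By Theorems~\ref{thm:clt} and~\ref{thm:lan}, the family $(\PP^h_\delta)_{h\in\R}$ is locally asymptotically normal with Fisher information $\sigma^{-2}$. Put $\ell_n(x)=n\wedge\ell(x/(1+1/n))$. The H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{vdVW} states that every family of estimators satisfies
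\[
\sup_{F\subset\R\text{ finite}}\ \liminf_{\delta\to0}\ \max_{h\in F}\int\ell_n\Big(\frac{\tilde\vt-\vt_0-h\delta}{\delta\sigma}\Big)\dd\PP^h_\delta\ \ge\ \E\,\ell_n(Z).
\]

In case (iv) the laws $\PP_\delta^h$ belong to the model. In cases (i) to (iii) we replace them by the laws from the corresponding case of Proposition~\ref{prop:known}, which changes the integrals by $o(1)$ because $\ell_n$ is bounded. The functions $\vt_h$ lie in $\Theta_\beta$ for small $\delta$. In cases (ii) and (iii) this holds because $\vt_h-\vt_0\to0$ in every $C^k$. In case (i) choose $\gamma>1-1/\beta$, which is possible as $\beta<2$. Then $\|\vt_h-\vt_0\|_{C^\beta}\lesssim\delta^{1-\beta(1-\gamma)}\to0$. Since $\sigma_{\vt_h}\to\sigma$, we obtain $\liminf\mathfrak r_\delta(\tilde\vt)\ge\E\,\ell_n(Z)$. Let $n\to\infty$.
\end{proof}

Taking $\ell(x)=x^2$ gives \eqref{eq:mse}. The least favourable family cannot in general be replaced by constant wave speeds on a fixed domain, as the following result shows. It is proved in Appendix~\ref{app:echo}.

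\begin{theorem}[Echoes in the parametric model]\label{thm:echo}
Let $\Lambda$ be a known bounded interval with $2|\Lambda|<T\sqrt{\vt_-}$. Let $K\in C_c^\infty(\R)$ and $u_0=v_0=0$. There is an estimator $\tilde\vt_\delta$ based on \eqref{eq:obs} such that $\tilde\vt_\delta-\vt_0=O_\PP(\delta^{3/2})$ for every constant wave speed $\vt\equiv\vt_0\in[\vt_-,\vt_+]$.
\end{theorem}

\begin{remark}[The remaining case]
For $d\ge2$, $\beta\ge2$ and a known domain with $T\sqrt{\vt_-}\ge\operatorname{dist}(0,\partial\Lambda)$, we prove only the upper bound in Theorem~\ref{thm:minimax}. Heuristically, a bump of height $\delta$ and width $r$ alters travel times by $\delta r$, while an echo reveals them up to $\delta^{3/2}$. The bump thus goes unnoticed if $r\ll\delta^{1/2}$, and this is compatible with the H\"older constraint when $\beta<2$. Going further seems to require information on how $\Lambda$ refocuses waves.
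\end{remark}

\appendix
\section{Remaining proofs}
\subsection{Proof of spectral asymptotics}\label{app:spec}
\begin{proof}[Proof of Lemma~\ref{lem:spec}]
As in \cite{Z}, we start from resolvent convergence. For $\phi\in C_c^\infty(\R^d)$, \eqref{eq:div} and Assumption~\ref{ass:reg} give
\[
(1-A)^{-1}(1-\vt_*\Delta)\phi-\phi=(1-A)^{-1}\dv\big((\vt(\delta\cdot)-\vt_*)\nabla\phi\big)\to0.
\]
Extend $(1-A)^{-1}$ by zero on $L^2(\Lambda_\delta)^\perp$. By density, it converges strongly to $(1-\vt_*\Delta)^{-1}$ on $L^2(\R^d)$.

(i) Let $f$ be the limit of $f_\delta$, and let $\mu_f^*$ be the spectral measure of $\Omega_*=(-\vt_*\Delta)^{1/2}$ at $f$. It is absolutely continuous by Plancherel's theorem. For each $n\ge0$ we have $\int(1+\lambda^2)^{-n}\dd\mu_{f_\delta}\to\int(1+\lambda^2)^{-n}\dd\mu^*_f$, so $\mu_{f_\delta}\to\mu_f^*$ weakly. The total mass of $\lambda^2\mu_{f_\delta}$ is $\int\vt(\delta x)|\nabla f_\delta|^2$. It converges to $\vt_*\|\nabla f\|^2$, the total mass of $\lambda^2\mu_f^*$. Hence these measures converge weakly too.

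(ii) Let $G$ be the limit of $G_\delta$. Given $\varepsilon>0$, write $G$ as the sum of a gradient $\nabla\phi$ with $\phi\in C_c^\infty$, a divergence-free field and a field of norm at most $\varepsilon$. By \eqref{eq:div}, $\limsup\|g_\delta+\vt_*^{-1}\Omega\phi\|\lesssim\varepsilon$, and likewise $\|\Omega_*^{-1}\dv G+\vt_*^{-1}\Omega_*\phi\|\lesssim\varepsilon$. The spectral measures of two vectors $a,b$ differ by at most $\|a-b\|\|a+b\|$ in total variation. By (i), $\mu_{\Omega\phi}\to\mu^*_{\Omega_*\phi}$. Letting $\varepsilon\to0$ shows that $\mu_{g_\delta}$ converges weakly to the spectral measure of $\Omega_*$ at $\Omega_*^{-1}\dv G$.
\end{proof}

\subsection{Proof of local asymptotic normality}\label{app:lan}
We first recall a standard expansion. Let $B$ be a self-adjoint Hilbert--Schmidt operator with eigenvalues $b_j$, and let $\xi_j$ be the coordinates of a white noise in its eigenbasis. Put $\mathcal Q(B)=\sum_jb_j(\xi_j^2-1)$. This double Wiener integral is linear in $B$ and has variance $2\|B\|^2_\HS$. If $\|B\|_\op\to0$ and $\|B\|_\HS\lesssim1$, a Taylor expansion gives
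\begin{equation}\label{eq:gauss}
\begin{aligned}
\log\frac{\mathrm d\mathcal N(0,I+B)}{\mathrm d\mathcal N(0,I)}&=\frac12\sum_j\Big(\frac{b_j\xi_j^2}{1+b_j}-\log(1+b_j)\Big)\\
&=\tfrac12\mathcal Q(B)-\tfrac14\|B\|^2_\HS+o_\PP(1).
\end{aligned}
\end{equation}
In particular, the total variation distance tends to zero if $\|B\|_\HS\to0$.

Grant the assumptions of Theorem~\ref{thm:lan}. Put $F_1=K$, $F_2=\Delta K$ and $\tilde K=K/\|K\|^2$. A function $k$ with values in $L^2(\Lambda_\delta)$ or $L^2(\Lambda_\delta)^2$, extended by zero to negative times, is called the \emph{kernel} of the operator $f\mapsto\int_0^L\langle k(\cdot-s),f(s)\rangle\dd s$ on $\mathcal H$. Let $\mathcal M$ have kernel $(S(t)F_1,S(t)F_2)$. Then $(X,Y)=\mathcal M\xi$, and $\mathcal Mf=(\langle w,F_1\rangle,\langle w,F_2\rangle)$, where $w$ solves $\ddot w=Aw+f$ from rest.

Since $\Delta$ has no eigenfunctions in $L^2(\R^d)$, the functions $F_1,F_2$ are linearly independent. Choose $\phi_1,\phi_2\in C_c^\infty$ with $\langle\phi_i,F_j\rangle=1_{i=j}$. The Lipschitz assumption gives $A\phi\to\vt_0\Delta\phi$ in $L^2$ for every $\phi\in C_c^\infty$.

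Let $\zeta\in H^2(0,L)^2$ with $\zeta(0)=\dot\zeta(0)=0$. Then $\zeta=\mathcal Mf$ for $f=\ddot w-Aw$ and $w=\zeta_1\phi_1+\zeta_2\phi_2$. A device of this kind underlies the bounds on reproducing kernel Hilbert norms in \cite{ATW}. With the orthogonal projection $\Pi$ onto $(\ker\mathcal M)^\perp$, define
\[
\mathcal L\zeta=\ddot\zeta_1-\vt_0\zeta_2,\qquad\mathcal R\zeta=\Pi\big(f-(\mathcal L\zeta)\tilde K\big).
\]
The linear map $\mathcal R$ does not depend on the choice of the preimage $f$. We have
\begin{equation}\label{eq:R}
\zeta=\mathcal M\big((\mathcal L\zeta)\tilde K+\mathcal R\zeta\big),\qquad
\|\mathcal R\zeta\|\le\|\ddot w-Aw-(\mathcal L\zeta)\tilde K\|
\end{equation}
for \emph{every} $w$ that starts from rest and satisfies $\langle w,F_i\rangle=\zeta_i$. The choice above gives
\begin{equation}\label{eq:floor}
\|\mathcal R\zeta\|\lesssim\|\zeta\|_{H^2(0,L)}.
\end{equation}
Better choices come from the following uniqueness argument of Rellich type.

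\begin{lemma}[Invisible waves]\label{lem:dense}
For all $\lambda>0$ outside a null set $N$, the functions $(\lambda^2+\vt_0\Delta)\phi$ with $\phi\in C_c^\infty(\R^d)$ and $\phi\perp F_1,F_2$ form a dense subspace of $K^\perp\subset L^2(\R^d)$.
\end{lemma}
\begin{proof}
Let $N$ consist of those $\lambda$ for which the Fourier transform $\hat K$ vanishes on the whole sphere $\{\vt_0|\omega|^2=\lambda^2\}$. As $\hat K$ is analytic and non-zero, $N$ is a null set. Let $\lambda\notin N$. The functions in question are orthogonal to $K$. If $p\in L^2$ is orthogonal to all of them, then $(\lambda^2+\vt_0\Delta)p=a_1K+a_2\Delta K$ for some $a_1,a_2\in\R$. So $p'=p-a_2K/\vt_0$ satisfies $(\lambda^2-\vt_0|\omega|^2)\hat p'=a\hat K$ for some $a$. Near a point of the sphere at which $\hat K\ne0$, square integrability of $\hat p'$ forces $a=0$. Thus $p'=0$, and $p$ is a multiple of $K$.
\end{proof}

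Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. With the unit vectors $e_1,e_2$ of $\R^2$, put
\[
\alpha_{\lambda,s}(t)=\chi(t-s)\frac{\sin(\lambda(t-s))}\lambda,\qquad\Gamma_i(\lambda)=\frac1L\sup_{0\le s\le L}\|\mathcal R(\alpha_{\lambda,s}e_i)\|^2.
\]

\begin{lemma}[Oscillations leave a small residual]\label{lem:cost}
Let $f_\delta$ converge in $H^1(\R^d)$ and be supported in a fixed ball. Suppose either that $\int f_\delta=0$ for all $\delta$, or that $i=1$ and $\int K\ne0$. Then $\int\Gamma_i\dd\mu_{f_\delta}\to0$.
\end{lemma}
\begin{proof}
\step1{Fixed frequencies} Let $\lambda_\delta\to\lambda\in(0,\infty)\setminus N$. Take $\phi\in C_c^\infty$ with $\langle\phi,F_j\rangle=1_{i=j}$, and use $w=\alpha_{\lambda_\delta,s}\phi$ in \eqref{eq:R}. The time interval $[s,s+1]$ contributes $O(1)$. For $t\ge s+1$ the function on the right of \eqref{eq:R} is
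\[
-\alpha_{\lambda_\delta,s}(t)\Big((\lambda_\delta^2+A)\phi-\langle(\lambda_\delta^2+\vt_0\Delta)\phi,K\rangle\tilde K\Big).
\]
So $\limsup\Gamma_i(\lambda_\delta)$ is at most $\lambda^{-2}$ times the squared norm of the projection of $(\lambda^2+\vt_0\Delta)\phi$ onto $K^\perp$. By Lemma~\ref{lem:dense}, we can make this norm arbitrarily small by adding to $\phi$ a test function orthogonal to $F_1$ and $F_2$. Hence $\Gamma_i(\lambda_\delta)\to0$.

By Skorokhod's representation and dominated convergence, it follows that
\begin{equation}\label{eq:dct}
\int\min(\Gamma_i,q)\dd\mu_{f_\delta}\to0
\end{equation}
for every positive continuous weight $q$ on $(0,\infty)$ such that $q\mu_{f_\delta}$ is asymptotically diffuse.

\step2{The case $\int f_\delta=0$ or $d\ge3$} Here $|\omega|^{-1}\hat f_\delta$ converges in $L^2$. So $f_\delta=\dv G_\delta$, where $G_\delta=\nabla\Delta^{-1}f_\delta$ converges in $L^2$. By Lemma~\ref{lem:spec}, the weight $q=C(\lambda^{-2}+\lambda^2)$ is admissible in \eqref{eq:dct}. By \eqref{eq:floor}, $\Gamma_i\le q$ for large $C$.

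\step3{The case $i=1$, $\int K\ne0$ and $d\le2$} Take $\phi\in C_c^\infty(B_{r_0})$ equal to $1/\int K$ near $0$, and put $\nu=\lambda+\delta$. If $\lambda$ is below a small constant, then $\phi(\nu\cdot)$ is constant on the support of $K$. So $w=\alpha_{\lambda,s}\phi(\nu\cdot)$ has the measurements $\alpha_{\lambda,s}e_1$. We have $|\alpha_{\lambda,s}|\lesssim\nu^{-1}$ and $|\ddot\alpha_{\lambda,s}|\lesssim\nu+1_{[s,s+1]}$, as well as $\|\phi(\nu\cdot)\|^2\lesssim\nu^{-d}$ and $\|A[\phi(\nu\cdot)]\|^2\lesssim\nu^{4-d}$. Thus \eqref{eq:R} gives $\Gamma_1(\lambda)\lesssim\nu^{2-d}+\delta\nu^{-d}$. Combined with \eqref{eq:floor} for larger $\lambda$, this shows that
\[
\Gamma_1(\lambda)\lesssim1+\lambda^2+1_{d=2}\,\delta(\lambda^2+\delta^2)^{-1},\qquad\lambda>0.
\]
The weight $q=C(1+\lambda^2)$ is admissible in \eqref{eq:dct}. For $d=2$, comparison of quadratic forms and the boundedness of $\hat f_\delta$ control the last term:
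\[
\delta\langle(\delta^2-A)^{-1}f_\delta,f_\delta\rangle\le\delta\langle(\delta^2-\vt_-\Delta)^{-1}f_\delta,f_\delta\rangle\lesssim\delta\log(1/\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
\step1{Dilating the kernel} The map $D_cf=c^{d/2}f(c\cdot)$ is unitary from $L^2(c\Lambda_\delta)$ to $L^2(\Lambda_\delta)$, and the operator of the dilated model is $D_c^*AD_c$. So, after rescaling,
\begin{equation}\label{eq:dil}
\PP^h_\delta\ \text{ is the law of }\ \big(U(\cdot,D_cF_1),U(\cdot,D_cF_2)\big)\ \text{ in the undilated model}.
\end{equation}
As $F_i\in H^2$ has compact support, $D_cF_i$ and $\delta^{-1}(D_cF_i-F_i)$ converge in $H^1$. The pairs $(F_i)$ and $(D_cF_i)$ have the same invertible Gram matrix. Orthonormalising both pairs and composing two plane rotations, we find an orthogonal operator $Q$ on $L^2(\Lambda_\delta)$ with $QF_i=D_cF_i$ and $\|Q-I\|_\op\lesssim\delta$.

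White noise is invariant under $Q$. Hence $\PP^h_\delta$ is the law of $(\mathcal M+\mathcal K)\xi$, where $\mathcal K$ has the kernel $k=(k_1,k_2)$ given by
\begin{equation}\label{eq:k}
\begin{aligned}
k_i(t)&=Q^*S(t)D_cF_i-S(t)F_i\\
&=(Q^*-I)S(t)D_cF_i+S(t)(D_cF_i-F_i).
\end{aligned}
\end{equation}
The rotation ensures that $k(0)=\dot k(0)=0$. Moreover $\|\ddot k(t)\|\lesssim\delta$, since $\ddot S(t)f=-\sin(t\Omega)\Omega f$ for $f\in H_0^1$. So $\mathcal K$ maps into the domain of $\mathcal R$, and by \eqref{eq:R},
\begin{equation}\label{eq:fact}
\mathcal M+\mathcal K=\mathcal M(I+V),\qquad Vf=(\mathcal L\mathcal Kf)\tilde K+\mathcal R\mathcal Kf.
\end{equation}

\step2{The residual is negligible} For an orthonormal basis $(b_n)$ of $L^2(\Lambda_\delta)$,
\[
\|\mathcal R\mathcal K\|^2_\HS=\int_0^L\sum_n\big\|\mathcal R\langle k(\cdot-s),b_n\rangle\big\|^2\dd s.
\]
Split $k=(1-\chi)k+\chi k$. The first part is supported in $[0,1]$ and has $H^2$-norm $O(\delta)$. By \eqref{eq:floor} it contributes $O(\delta^2L)$.

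By \eqref{eq:k}, the second part is a sum of four kernels $\delta\chi(t)BS(t)f_\delta\,e_i$ with $\|B\|_\op\lesssim1$. Here $f_\delta$ is $D_cF_i$ or $\delta^{-1}(D_cF_i-F_i)$. By the spectral theorem, such a kernel contributes at most
\[
\delta^2\|B\|_\op^2\int_0^L\!\!\int\|\mathcal R(\alpha_{\lambda,s}e_i)\|^2\mu_{f_\delta}(\mathrm d\lambda)\dd s\lesssim\int\Gamma_i\dd\mu_{f_\delta}.
\]
If $i=2$ or $\int K=0$, then $\int f_\delta=0$. So Lemma~\ref{lem:cost} applies in all cases, and $\|\mathcal R\mathcal K\|_\HS\to0$.

\step3{The main term} The operator $\mathcal L\mathcal K$ has kernel $\ddot k_1-\vt_0k_2$. Put $a=\vt(\delta\cdot)-\vt_0$, which is $O(\delta)$ on bounded sets. We have $\Delta D_cK=c^2D_c\Delta K$ and $\vt_0(c^2-1)=h\delta$. Therefore
\begin{align*}
\ddot k_1-\vt_0k_2&=h\delta\,Q^*S(t)D_c\Delta K+Q^*S(t)\dv(a\nabla D_cK)-S(t)\dv(a\nabla K)\\
&=h\delta\,S(t)\Delta K+O(\delta^2)
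\end{align*}
in $L^2(\Lambda_\delta)$, uniformly in $t$, by \eqref{eq:div}. The error term has Hilbert--Schmidt norm $O(L\delta^2)$. With $V_0f=(\mathcal Yf)\tilde K$, Steps 2 and 3 show that
\[
\|V-h\delta V_0\|_\HS\to0.
\]

\step4{Likelihood ratios} By \eqref{eq:Ysmall} and \eqref{eq:fisher}, $\delta\|V_0\|_\op\to0$ and $\delta^2\|V_0\|^2_\HS\to\sigma^{-2}$. The covariance of $(I+V)\xi$ is $I+B$, where $B=V+V^*+VV^*$. Thus $\|B\|_\op\to0$ and $\|B-h\delta(V_0+V_0^*)\|_\HS\to0$. As $V_0$ is a Volterra operator,
\[
\|V_0+V_0^*\|^2_\HS=2\|V_0\|_\HS^2,\qquad\tfrac12\mathcal Q(V_0+V_0^*)=M_\delta/\|K\|^2.
\]
By \eqref{eq:gauss} and \eqref{eq:Z}, the density $\mathsf L$ of the law of $(I+V)\xi$ with respect to that of $\xi$ satisfies $\log\mathsf L=hZ_\delta/\sigma-h^2/(2\sigma^2)+o_\PP(1)$.

Since $\rho_\delta\lesssim\delta$, Theorem~\ref{thm:clt} gives $\mathsf L-\mathsf L'\to0$ in probability, where
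\[
\mathsf L'=\exp\Big(\frac h{\sigma^2}\frac{\hat\vt_\delta-\bar\vt_\delta}\delta-\frac{h^2}{2\sigma^2}\Big)
\]
is a function of $(X,Y)$. By \eqref{eq:fact}, $\mathrm d\PP_\delta^h/\mathrm d\PP_\delta^0=\E[\mathsf L\mid X,Y]$. For each $n$,
\[
\E\big|\E[\mathsf L\mid X,Y]-\mathsf L\big|\le2\,\E|\mathsf L-\mathsf L'\wedge n|\le2\,\E(\mathsf L-n)_++o(1).
\]
The variables $\mathsf L$ have mean one and converge in law to a positive variable with mean one, so they are uniformly integrable. The left-hand side therefore tends to zero, and the theorem follows.
\end{proof}

\subsection{Proofs for a fixed domain}\label{app:known}
\begin{proof}[Proof of Proposition~\ref{prop:known}\,(ii) and (iii)]
We work in the original variables. In case (iii), by finite propagation speed, waves issued from the support of $K_\delta$ reach neither $\partial\Lambda$ nor $\partial(c\Lambda)$ before time $T$. By \eqref{eq:sol}, the two laws coincide.

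In case (ii), $w\mapsto z=\sqrt{\Phi'}\,w\circ\Phi$ is unitary on $L^2(\Lambda)$ and equals $D_c$ on functions supported near $0$. With $\kappa=\Phi''/(2\Phi')$,
\[
\int\vt_h\,w'^2=\int\vt\,(z'-\kappa z)^2=\int\big(\vt z'^2+qz^2\big),\qquad q=(\vt\kappa)'+\vt\kappa^2.
\]
The potential $q$ is supported in $B_{r_0}$, and $\|q\|_\infty\lesssim\delta$. So the model with wave speed $\vt_h$ is the model \eqref{eq:dil} with $A_\vt$ replaced by $A_\vt-q$. This amounts to replacing the noise $\xi$ by $(I-V)\xi$, where $Vf(t)=q\int_0^tS^q(t-s)f(s)\dd s$ and $S^q$ is the sine function of $A_\vt-q$. The operators $S^q(t):L^2\to H^1$ are uniformly bounded for $t\le T$. Multiplication by $q$ from $H^1(\R)$ to $L^2(\R)$ has Hilbert--Schmidt norm $O(\|q\|)$. Hence $\|V\|_\HS\lesssim\delta$, and \eqref{eq:gauss} applies.
\end{proof}

For case (i) we return to rescaled variables and put $R=\delta^{-\gamma}$. Note that $L\lesssim R^3$ and $R^2=o(L)$. The coefficient of $A$ is constant on $B_{r_0/\delta}$. We need a local smoothing estimate in the sense of Kato \cite{Ka}, with the classical proof by Plancherel's theorem.

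\begin{lemma}[Local smoothing]\label{lem:kato}
Let $G(s)$ be a vector field supported in $\overline{B_{2R}}$, and put $q(s)=\int_0^sS(s-s')\dv G(s')\dd s'$. Then
\[
\|q\|^2_{\mathcal H}\lesssim R\int_0^L(L-s)\|G(s)\|^2\dd s.
\]
\end{lemma}
\begin{proof}
Let $\hat f$ be supported in a cone $\{\pm\omega_j\ge|\omega|/\sqrt d\}$. There the substitution $\omega_j\mapsto|\omega|$ has a Jacobian that is bounded below. Plancherel's theorem in $t$ and in the other $d-1$ space variables bounds the integral of $|e^{it\sqrt{-\Delta}}f|^2$ over these variables by $C\|f\|^2$, for each $x_j$. Integrating over $|x_j|\le2R$ and summing over the cones gives, for all $f\in L^2(\R^d)$,
\begin{equation}\label{eq:free}
\int_\R\|e^{it\sqrt{-\Delta}}f\|^2_{L^2(B_{2R})}\dd t\lesssim R\|f\|^2.
\end{equation}

Now let $w(t)=S(t)f$, so that $\|\nabla w(t)\|\lesssim\|f\|$ and $\|w(t)\|\le L\|f\|$. Take $\eta\in C_c^\infty(B_{r_0/\delta})$ with $\eta=1$ on $B_{2R}$ and $|\nabla^j\eta|\lesssim L^{-j}$. Then $\eta w$ solves the free wave equation with initial values $(0,\eta f)$ and a force of norm $O(\|f\|)$ in $L^1(0,L;L^2)$. Duhamel's formula and \eqref{eq:free} give $\int_0^L\|\nabla S(t)f\|^2_{L^2(B_{2R})}\dd t\lesssim R\|f\|^2$. By duality, $\|q(s)\|^2\lesssim R\int_0^s\|G(s')\|^2\dd s'$. Integrate over $s$.
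\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}\,(i)]
The rescaled perturbed wave speed is $a=\vt(\delta\cdot)+h\delta\psi(\cdot/R)$. Let $A_1$ and $S_1$ be its operator and sine function on $\Lambda_\delta$. For $\varphi\in C_c^\infty(0,L)^2$ let $p$ and $p^0$ solve, from rest,
\[
\ddot p=A_1p+\sum_i\varphi_iF_i,\qquad\ddot p^0=Ap^0+\sum_i\varphi_iD_cF_i.
\]
Test the two measurements against $\varphi(L-\cdot)$. By \eqref{eq:sol} and \eqref{eq:dil}, the resulting variable has variance $\|p\|^2$ in the perturbed model and $\|p^0\|^2$ under $\PP^h_\delta$. Here $\|p\|$ is the norm in $\mathcal H$. Let $\mathcal P\subset\mathcal H$ be the closure of the set of all $p$.

Define
\[
\Phi(x)=\big(1+(c-1)\psi(x/R)\big)x,\qquad J=\det D\Phi,\qquad\mathcal Uf=\sqrt J\,f\circ\Phi.
\]
The map $\Phi$ is a diffeomorphism of $\Lambda_\delta$. It is the dilation by $c$ on $B_R$ and the identity outside $B_{2R}$, and it satisfies $|D\Phi-I|\lesssim\delta$ and $|D^2\Phi|\lesssim\delta/R$. The operator $\mathcal U$ is unitary. We shall show that $\mathcal Vp=\mathcal Up-p^0$ defines an operator on $\mathcal P$ with
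\begin{equation}\label{eq:goal}
\|\mathcal V\|_\HS\to0.
\end{equation}
Then $\|p^0\|^2=\langle(I+B)p,p\rangle$ for an operator $B$ on $\mathcal P$ with $\|B\|_\HS\to0$. The two laws are the images of $\mathcal N(0,I)$ and $\mathcal N(0,I+B)$ under the same linear map, so \eqref{eq:gauss} completes the proof. Fix $\varepsilon>0$ with $2\gamma+2\varepsilon<1$.

\step1{Recovering the source} Testing the equation for $p$ with $\phi_i$ gives
\[
\varphi_i=\ddot\eta_i+\tilde\eta_i,\qquad\eta_i=\langle p,\phi_i\rangle,\quad\tilde\eta_i=-\langle p,A_1\phi_i\rangle.
\]
Here $\|\eta_i\|+\|\tilde\eta_i\|\lesssim\|p\|$ and $\eta_i(0)=\dot\eta_i(0)=0$. Consider the two choices
\[
k_i(t)=1_{\{|x|\ge R/8\}}S_1(t)F_i\qquad\text{and}\qquad k_i(t)=\mathcal US_1(t)F_i-S(t)D_cF_i.
\]
The function $A_1^jF_i=(c^2\vt_0\Delta)^jF_i$ is supported in the support of $K$, and $\mathcal UA_1^jF_i=A^jD_cF_i$. So for both choices all derivatives of $k_i$ vanish at $t=0$, and $\|k_i^{(n)}(t)\|\le C_nL$ on $[0,L]$. Integration by parts in the time convolution gives
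\begin{equation}\label{eq:conv}
\sum_ik_i*\varphi_i=\sum_i\big(\ddot k_i*\eta_i+k_i*\tilde\eta_i\big).
\end{equation}
The left-hand side is $1_{\{|x|\ge R/8\}}p$ for the first choice and $\mathcal Vp$ for the second.

\step2{Derivatives away from the source} Write $\|\cdot\|_r$ for the $L^2$-norm on $(0,L)\times\{|x|\ge r\}$. By \eqref{eq:conv} and Young's inequality, $\|\partial_s^np\|_{R/8}\le C_nL^2\|p\|$. Interpolation in time yields $\|\partial^j_sp\|_{R/8}\le C_nL^{2j/n}\|p\|$ for $j=1,2$. Now test the equation with $p$ times the square of a cut-off that vanishes on $B_{R/8}$ and equals one outside $B_{R/4}$. This gives $\|\nabla p\|^2_{R/4}\lesssim\|\ddot p\|_{R/8}\|p\|+\|p\|^2$. For large $n$ we conclude that
\begin{equation}\label{eq:ext}
\|\dot p\|^2_{R/4}+\|\nabla p\|^2_{R/4}\lesssim L^\varepsilon\|p\|^2.
\end{equation}

\step3{Energy in an annulus} We use a multiplier of Morawetz type \cite{Mo} that vanishes near the source. Let
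\[
\Xi(x)=f(|x|)\frac x{|x|},\qquad f(r)=f_0(r/R)f_1(\delta r).
\]
Here $f_0$ is smooth and non-decreasing, vanishes on $[0,\frac14]$, equals one on $[4,\infty)$ and has $f_0'>0$ on $[\frac13,3]$. The function $f_1\ge0$ is smooth, equals one on $[0,r_0/2]$ and is supported in $[0,r_0)$. The operator $\mathcal Z=\Xi\cdot\nabla+\frac12\dv\Xi$ is skew-symmetric. On the support of $\Xi$ the function $p$ is smooth and solves the homogeneous equation. Integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\langle\dot p,\mathcal Zp\rangle={}&-\int a\,\nabla p\cdot D\Xi\,\nabla p+\frac12\int(\Xi\cdot\nabla a)|\nabla p|^2\\
&+\frac14\int\dv(a\nabla\dv\Xi)\,p^2.
\end{align*}
The eigenvalues of $D\Xi$ are $f'(r)$ and $f(r)/r$. They are $\gtrsim1/R$ on the annulus $\mathcal A=\{R/3\le|x|\le3R\}$ and at least $-C\delta$ everywhere. Moreover $|\Xi\cdot\nabla a|\lesssim\delta$ and $|\dv(a\nabla\dv\Xi)|\lesssim R^{-3}$.

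Multiply the identity by $L-s$ and integrate over $(0,L)$. The left-hand side becomes $\int_0^L\langle\dot p,\mathcal Zp\rangle\dd s$. Using \eqref{eq:ext}, $L\delta=T$ and $L\lesssim R^3$, we obtain
\begin{equation}\label{eq:mor}
\int_0^L(L-s)\int_{\mathcal A}\big(|\nabla p|^2+R^{-2}p^2\big)\dd x\dd s\lesssim RL^\varepsilon\|p\|^2.
\end{equation}
The term $R^{-2}p^2$ is covered by the trivial bound $LR^{-2}\|p\|^2$.

\step4{The operator norm} Put $P=J\,p\circ\Phi$ and $\mathsf a=(a\circ\Phi)\,D\Phi^{-1}D\Phi^{-\top}$. Changing variables in the weak formulation gives
\[
\ddot P=\dv\big(J\mathsf a\nabla(P/J)\big)+c^{d/2}\sum_i\varphi_iD_cF_i=AP+\dv G+c^{d/2}\sum_i\varphi_iD_cF_i,
\]
where
\[
G=\big(\mathsf a-\vt(\delta\cdot)I\big)\nabla P-P\,\mathsf a\nabla J/J.
\]
On $B_{R/2}$ and outside $B_{2R}$ we have $\mathsf a=\vt(\delta\cdot)I$ and $\nabla J=0$, so $G$ vanishes there. In between, $|G|\lesssim\delta(|\nabla p|+|p|/R)\circ\Phi$, and $\Phi$ maps this region into $\mathcal A$. Lemma~\ref{lem:kato} and \eqref{eq:mor} give $\|P-c^{d/2}p^0\|^2\lesssim\delta^2R^2L^\varepsilon\|p\|^2$. Also $\|\mathcal Up-c^{-d/2}P\|\lesssim\delta\|p\|$. So $\mathcal V$ extends to $\mathcal P$, and
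\begin{equation}\label{eq:opV}
\|\mathcal V\|_\op^2\lesssim\delta^2R^2L^\varepsilon.
\end{equation}

\step5{The effective rank} Divide $(0,L)$ into $\lceil L^{1+\varepsilon}\rceil$ equal intervals. Let $\Pi_n$ be the orthogonal projection of $L^2(0,L)$ onto the piecewise polynomials of degree less than $n$. Then $\|(I-\Pi_n)y\|\le C_nL^{-n\varepsilon}\|y^{(n)}\|$ for smooth $y$ with values in any Hilbert space. For $k$ equal to $k_i$ or $\ddot k_i$, the operator $\eta\mapsto k*(I-\Pi_n)\eta$ thus has squared Hilbert--Schmidt norm
\[
\int_0^L\|(I-\Pi_n)k(s-\cdot)\|^2\dd s\le C_nL^{4-2n\varepsilon}.
\]
The maps $p\mapsto\eta_i$ and $p\mapsto\tilde\eta_i$ are bounded. For large $n$, \eqref{eq:conv} therefore gives $\mathcal V=\mathcal V'+\mathcal V''$ with $\operatorname{rank}\mathcal V'\lesssim L^{1+\varepsilon}$ and $\|\mathcal V''\|_\HS\lesssim\delta$. With \eqref{eq:opV},
\[
\|\mathcal V\|^2_\HS\lesssim L^{1+\varepsilon}\big(\|\mathcal V\|_\op^2+\delta^2\big)\lesssim\delta^{1-2\gamma-2\varepsilon}\to0.
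\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the parametric rate}\label{app:echo}
\begin{proof}[Proof of Theorem~\ref{thm:echo}]
As in passive imaging \cite{GP}, we read off a travel time from an empirical correlation. In rescaled units the round-trip time is $\tau=2|\Lambda|/(\delta\sqrt{\vt_0})$. Put
\[
r(s)=\langle\cos(s\Omega)g,g\rangle=-\vt_0^{-1}\langle\cos(s\Omega)K,K''\rangle.
\]
By d'Alembert's formula and reflection at the boundary, $r$ has period $\tau$. On $[-2L,2L]$ it is a sum of boundedly many translates of fixed functions in $C_c^\infty(\R)$. For $|s|\le3\sqrt L$,
\[
r(\tau+s)=r_*(s)\coloneqq\vt_0^{-1}\int K'(x+\sqrt{\vt_0}\,s)K'(x)\dd x.
\]
By \eqref{eq:sol}, uniformly in $t,t'\in[0,L]$,
\begin{align*}
\operatorname{Cov}(Y(t),Y(t'))&=\frac{t\wedge t'}2r(t-t')-\frac12\int_0^{t\wedge t'}r(t+t'-2s)\dd s\\
&=\frac{t\wedge t'}2r(t-t')+O(1).
\end{align*}
So the covariance function has squared norm $O(L^3)$ in $L^2([0,L]^2)$.

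Choose $T_0>0$ with $T_0+2|\Lambda|/\sqrt{\vt_-}<T$. Put $L_0=T_0/\delta$ and
\[
\hat r(s)=4L_0^{-2}\int_0^{L_0}Y(t)Y(t+s)\dd t,\qquad0\le s\le L-L_0.
\]
Then $\E\hat r(s)=r(s)+O(1/L)$. Wick's formula and the Cauchy--Schwarz inequality give $\operatorname{Var}\hat r(s)\lesssim1/L$.

Fix a non-zero, even, positive definite $\varphi\in C_c^\infty(\R)$. The function $\tilde r=r_**\varphi$ is non-zero, positive definite, smooth and compactly supported. So it has a unique maximum at $0$, and $\tilde r''(0)<0$. For $|s|\le2\sqrt L$ and each $j$,
\begin{equation}\label{eq:corr}
\E\big|(\hat r*\varphi)^{(j)}(\tau+s)-\tilde r^{(j)}(s)\big|^2\le C_j/L.
\end{equation}
By the Sobolev embedding, these differences tend to zero in probability uniformly in $|s|\le2\sqrt L$.

Let $\hat\tau=2|\Lambda|/(\delta(\hat\vt_\delta\vee\vt_-)^{1/2})$. Theorem~\ref{thm:clt} gives $\hat\tau-\tau=O_\PP(1)$. Let $\tilde\tau$ be the smallest maximiser of $\hat r*\varphi$ on $[\hat\tau-\sqrt L,\hat\tau+\sqrt L]$. This is well defined with probability tending to one, and otherwise we set $\tilde\tau=\hat\tau$. Uniform convergence implies $\tilde\tau-\tau\to0$ in probability. Thus, with probability tending to one, $(\hat r*\varphi)'(\tilde\tau)=0$ and $(\hat r*\varphi)''\le\tilde r''(0)/2$ between $\tau$ and $\tilde\tau$. By \eqref{eq:corr}, $(\hat r*\varphi)'(\tau)=O_\PP(L^{-1/2})$. The mean value theorem gives $\tilde\tau-\tau=O_\PP(L^{-1/2})$. Since $\tau\asymp L$, the estimator $\tilde\vt_\delta=(2|\Lambda|/(\delta\tilde\tau))^2$ has error $O_\PP(L^{-3/2})$.
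\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} R. Altmeyer and M. Rei\ss. Nonparametric estimation for linear SPDEs from local measurements. \emph{Ann. Appl. Probab.} 31 (2021), 1--38.
\bibitem{ATW} R. Altmeyer, A. Tiepner and M. Wahl. Optimal parameter estimation for linear SPDEs from multiple measurements. arXiv:2211.02496.
\bibitem{GP} J. Garnier and G. Papanicolaou. \emph{Passive Imaging with Ambient Noise}. Cambridge University Press, 2016.
\bibitem{GG} S. Gaudlitz and H. M. G\"okalp. Parameter estimation in a fully coupled partially observed Ornstein--Uhlenbeck process. arXiv:2606.30443.
\bibitem{Go} J. A. Goldstein. An asymptotic property of solutions of wave equations. \emph{Proc. Amer. Math. Soc.} 23 (1969), 359--363.
\bibitem{Ka} T. Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.} 162 (1966), 258--279.
\bibitem{LL} W. Liu and S. V. Lototsky. Estimating speed and damping in the stochastic wave equation. arXiv:0810.0046.
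\bibitem{Mo} C. S. Morawetz. Time decay for the nonlinear Klein--Gordon equation. \emph{Proc. Roy. Soc. London Ser. A} 306 (1968), 291--296.
\bibitem{PR} G. Pasemann and M. Rei\ss. Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\bibitem{RS} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics III: Scattering Theory}. Academic Press, 1979.
\bibitem{ST} C. Strauch and A. Tiepner. Nonparametric velocity estimation in stochastic convection-diffusion equations from multiple local measurements. arXiv:2402.08353.
\bibitem{TTZ} A. Tiepner, M. Trabs and E. Ziebell. Statistical inference for the stochastic wave equation based on discrete observations. arXiv:2602.04708.
\bibitem{TZ} A. Tiepner and E. Ziebell. Parameter estimation in hyperbolic linear SPDEs from multiple measurements. arXiv:2407.13461.
\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
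\bibitem{Z} E. Ziebell. Non-parametric estimation for the stochastic wave equation. arXiv:2404.18823, version of April 2024.
\end{thebibliography}
\end{document}
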